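\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[width=16cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\el}{\mathrm{el}}
\newcommand{\vi}{\mathrm{vi}}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\pl}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\scrH}{\mathscr{H}}
\newcommand{\mfh}{\mathfrak{h}}
\newcommand{\rmD}{\mathrm{D}}
\newcommand{\sfF}{\mathsf{F}}
\newcommand{\sfR}{\mathsf{R}}
\newcommand{\sff}{\mathsf{f}}
\newcommand{\sfg}{\mathsf{g}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\tdots}{\,\vdots\,}
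\DeclareMathOperator{\DIV}{div}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Ex}[Th]{Example}
\numberwithin{equation}{section}

\title{The sharp range of exponents in finite-strain\\ poro-visco-elasticity with degenerate mobility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A second-grade Kelvin--Voigt solid at finite strain is coupled to the diffusion of a species whose mobility vanishes with the concentration $c$. For large $c$, the mobility behaves like $c^m$, and the free energy satisfies $\pl^2_{cc}\Phi\sim c^r$ and $|\pl^2_{Fc}\Phi|\lesssim c^\alpha$. Van Oosterhout and Liero constructed weak solutions for $m+r\ge0$ under several further restrictions on these exponents. We replace all of these restrictions by one inequality $\alpha\le\alpha_*$ with an explicit $\alpha_*>1+r$. In particular, $m$ may be arbitrarily large, and the rate of degeneracy at $c=0$ is arbitrary. The inequality is optimal: for every $\alpha>\alpha_*$ there are a frame-indifferent material and data of finite energy for which no weak solution with integrable stress satisfies the energy-dissipation inequality, on any time interval. The proofs use level-set estimates for a staggered scheme and a sequence of radial solutions on separated scales.
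\end{abstract}

\section{Introduction}

Gels, soft tissues and battery electrodes deform strongly when they take up a fluid or another species. The linear theory of Biot \cite{Biot} then has to be replaced by a finite-strain model. Most existence results for such models use second-grade materials in the sense of Toupin \cite{Toupin}. We refer to \cite{MR} for thermo-visco-elasticity, to \cite{RT,Rou,ES} for diffusion and phase separation, and to \cite{RS} for an Eulerian approach with higher-order viscosity.

This text deals with the model of van Oosterhout and Liero \cite{vOL}. A deformation $\chi:[0,T]\times\Omega\to\R^d$ and a concentration $c:[0,T]\times\Omega\to[0,\infty)$ are to satisfy
\begin{subequations}\label{eq:sys}
\begin{align}
-\DIV\big(\sigma_\el(\nabla\chi,c)+\sigma_\vi(\nabla\chi,\nabla\dot\chi,c)-\DIV\mfh(\rmD^2\chi)\big)&=f(t),\label{eq:sysa}\\
\dot c-\DIV\big(\calM(\nabla\chi,c)\nabla\mu\big)&=0.\label{eq:sysb}
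\end{align}
\end{subequations}
The elastic stress $\sigma_\el=\pl_F\Phi$ and the chemical potential $\mu=\pl_c\Phi$ derive from a free energy $\Phi(F,c)$. The viscous stress is $\sigma_\vi=\pl_{\dot F}\zeta$, and the hyperstress $\mfh=\pl_G\scrH$ has a convex potential of growth $p>d$. Three exponents describe the diffusion and the coupling for large $c$:
\[
\calM\sim c^m,\qquad \pl^2_{cc}\Phi\sim c^r,\qquad |\pl^2_{Fc}\Phi|\lesssim c^\alpha .
\]
As in \cite{vOL}, we speak of Case~I if $r=-1$ (Boltzmann entropy) and of Case~II if $r>-1$.

The existence theorem of \cite{vOL} assumes $m+r\ge0$ and several further inequalities. In Case~I it needs $m\le2$ and $\alpha<0$, which excludes the ideal gas. In Case~II it needs $m\le3+r$, $\alpha<1+r$, and an upper bound on $m+\alpha$. For the three-dimensional Biot model, the last bound forces $m<5/3$ and thus excludes cubic permeability laws. The subsequent work \cite{vO} proves boundedness of $c$ and a linearization result in a slightly smaller range. We are not aware of an existence result outside the range of \cite{vOL}, or of any non-existence result.

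We determine the exact range. For $m+r\ge0$ let
\begin{equation}\label{eq:astar}
\alpha_*:=\begin{cases}\dfrac1d-\dfrac1p&\text{in Case I},\\[0.8em]
m+1+2r+\dfrac{2(2+r)}{d}&\text{in Case II}.\end{cases}
\end{equation}
If $\alpha\le\alpha_*$, then weak solutions satisfying the energy-dissipation inequality exist for all data of finite energy (Theorem~\ref{th:ex}). If $\alpha>\alpha_*$, this is false (Theorem~\ref{th:non}). Since $\mu$ itself grows like $c^{1+r}$ or like $\log c$, the usual constitutive laws lie below the threshold for every $m$. The existence theorem also covers $m+r<0$, where we do not claim that its condition on $\alpha$ is optimal.

The existence proof keeps the staggered structure of the schemes in \cite{MR,vOL}. It also keeps their mechanical tools, namely the determinant bound of Healey and Kr\"omer \cite{HK} and the Korn inequality of Neff and Pompe \cite{Neff,Pompe}. The larger range comes from a De Giorgi-type estimate for dyadic superlevel sets. In Case~II we use the level sets of $\mu$, so that $\pl^2_{Fc}\Phi$ does not enter the estimate. In Case~I the logarithm in the entropy gives the smallness needed at $\alpha=\alpha_*$. At the endpoint of Case~II the approximate stresses are only bounded in $L^1$, and we remove small sets of times, in the spirit of the biting lemma \cite{BM}.

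For the counterexample we construct radial solutions with a static deformation, in which a peak of concentration of small energy creates a large stress in equilibrium. Infinitely many such peaks are nested. A relative energy estimate in the manner of Dafermos \cite{Daf} forces any solution to follow each of them. The passage from norm inflation to a single ill-posed problem is known from other equations, see e.g.\ \cite{BL}.

Section~\ref{sec:set} contains the assumptions and the two theorems. The scheme and its estimates are given in Section~\ref{sec:disc}, and the limit is taken in Section~\ref{sec:lim}. Section~\ref{sec:non} contains the counterexample.

\section{Mathematical setting and main results}\label{sec:set}

Let $d\ge2$, and let $\Omega\subset\R^d$ be a bounded Lipschitz domain with $\pl\Omega=\Gamma_D\cup\Gamma_N$ (disjoint), where $\Gamma_D$ has positive surface measure. We write $Q=(0,T)\times\Omega$ and $\Sigma=(0,T)\times\pl\Omega$. The sets $W^{2,p}_\id$ and $W^{2,p}_0$ consist of the maps in $W^{2,p}(\Omega;\R^d)$ that equal $\id$ and $0$ on $\Gamma_D$, respectively. We complete \eqref{eq:sys} by
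\begin{equation}\label{eq:bc}
\chi=\id\ \text{ on }\Gamma_D,\qquad \calM\nabla\mu\cdot\vec n=\kappa(\mu_\ext-\mu)\ \text{ on }\pl\Omega,\qquad (\chi,c)(0)=(\chi_0,c_0),
\end{equation}
and by the natural mechanical boundary conditions with traction $g$ on $\Gamma_N$, which are encoded in \eqref{eq:wm} below. For $R>0$ we use the compact set
\[
\sfF_R:=\{F\in\GL^+(d)\mid |F|\le R,\ |F^{-1}|\le R,\ \det F\ge1/R\}.
\]
In the following assumptions, $C_R$ is a positive constant that may depend on $R$.

\begin{enumerate}[label=\textbf{(A\arabic*)},ref=(A\arabic*)]
\item\label{A1} $\scrH$ is convex and $C^1$, and $|G|^p/C\le\scrH(G)\le C(1+|G|^p)$ with $p>d$.

\item\label{A2} $\calM:\GL^+(d)\times[0,\infty)\to\R^{d\times d}_{\rm sym}$ is continuous, positive definite for $c>0$, and zero for $c=0$. There is $m>0$ such that
\[
c^m|\xi|^2/C_R\le\xi\cdot\calM(F,c)\xi\le C_Rc^m|\xi|^2\qquad\text{for }F\in\sfF_R,\ c\ge1,\ \xi\in\R^d.
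\]

\item\label{A3} $\Phi$ and $\pl_F\Phi$ are continuous on $\GL^+(d)\times[0,\infty)$. For $c>0$, $\Phi$ is $C^2$ and $\pl^2_{cc}\Phi>0$. There are $q\ge\frac{pd}{p-d}$, $r\ge-1$ and $\alpha\ge0$ such that
\begin{itemize}
\item[(i)] $\Phi(F,c)\ge\big(|F|+(\det F)^{-q}\big)/C-C$ for all $F$ and $c$,
\item[(ii)] $c^r/C_R\le\pl^2_{cc}\Phi(F,c)\le C_Rc^r$ for $F\in\sfF_R$, $c\ge1$,
\item[(iii)] $|\pl^2_{Fc}\Phi(F,c)|\le C_Rc^\alpha$ for $F\in\sfF_R$, $c\ge1$.
\end{itemize}

\item\label{A4} $\zeta(F,\dot F,c)=\frac12\dot{\mathsf C}:\mathbb D(F^\top F,c)\dot{\mathsf C}$ with $\dot{\mathsf C}=F^\top\dot F+\dot F^\top F$. The tensor $\mathbb D$ is continuous, bounded, symmetric and uniformly positive definite on $\R^{d\times d}_{\rm sym}$.

\item\label{A5} $f\in W^{1,\infty}(0,T;L^2(\Omega;\R^d))$ and $g\in W^{1,\infty}(0,T;L^2(\pl\Omega;\R^d))$. We put $\langle\ell,\chi\rangle=\int_\Omega f\cdot\chi\dd x+\int_{\Gamma_N}g\cdot\chi\dd S$.

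\item\label{A6} $0\le\kappa\in L^\infty(\pl\Omega)$ and $\mu_\ext\in L^2(\Sigma)$.

\item\label{A7} $\chi_0\in W^{2,p}_\id$, $\min\det\nabla\chi_0>0$, $c_0\ge0$, and $\int_\Omega\Phi(\nabla\chi_0,c_0)\dd x<\infty$.
\end{enumerate}

\begin{Rem}
The bounds involving $m$, $r$ and $\alpha$ concern only $c\ge1$. In particular, $\alpha\ge0$ is no restriction. The lower bound on $q$, the uniformity of (i) in $c$, and the continuity of $\pl_F\Phi$ and $\mathbb D$ are also used in the proofs of \cite{vOL}.
\end{Rem}

For $a\in(0,1)$ let $[c]_a=\max\{a,\min\{c,1/a\}\}$. If $[c]_a\in L^2(0,T;H^1(\Omega))$ for every $a$, then the truncations define a gradient $\nabla c$ on $\{c>0\}$, cf.\ \cite{Ben}. They also define a trace of $c$ on $\Sigma$ with values in $[0,\infty]$. As in \cite{vOL}, $\nabla\mu$ is understood through the chain rule:
\begin{equation}\label{eq:chain}
\nabla\mu=\pl^2_{Fc}\Phi(\nabla\chi,c)\rmD^2\chi+\pl^2_{cc}\Phi(\nabla\chi,c)\nabla c\quad\text{on }\{c>0\}.
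\end{equation}
On $\{c=0\}$, where the mobility vanishes, we put $\nabla\mu=0$. We extend $\Phi$ by $+\infty$ to $c<0$ and set
\[
\calE(t,\chi,c)=\int_\Omega\Phi(\nabla\chi,c)+\scrH(\rmD^2\chi)\dd x-\langle\ell(t),\chi\rangle,\qquad
\calR(\chi,\dot\chi,c)=\int_\Omega\zeta(\nabla\chi,\nabla\dot\chi,c)\dd x .
\]

\begin{Def}[Weak solution]\label{def}
A pair $(\chi,c)$ is a \emph{weak solution} of \eqref{eq:sys}, \eqref{eq:bc} if the following conditions hold.
\begin{enumerate}[label=(\roman*)]
\item $\chi\in L^\infty(0,T;W^{2,p}_\id)\cap H^1(0,T;H^1(\Omega;\R^d))$, $\chi(0)=\chi_0$, and $\nabla\chi$ takes values in some $\sfF_R$. Moreover, $0\le c\in L^\infty(0,T;L\log L(\Omega)\cap L^{2+r}(\Omega))$ and $[c]_a\in L^2(0,T;H^1(\Omega))$ for all $a$.
\item $\sigma_\el(\nabla\chi,c)\in L^1(Q)$, and $\calM(\nabla\chi,c)\nabla\mu\in L^s(Q)$ for some $s>1$.
\item There is $\mu_\Gamma$ with $\sqrt\kappa\mu_\Gamma\in L^2(\Sigma)$ such that, a.e.\ where $\kappa>0$, the trace of $c$ is finite and $\mu_\Gamma$ lies in the subdifferential $\pl_c\Phi(\nabla\chi,c)$.
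\item For a.e.\ $t$ and all $\phi\in W^{2,p}_0$,
\begin{equation}\label{eq:wm}
\int_\Omega(\sigma_\el+\sigma_\vi):\nabla\phi+\mfh(\rmD^2\chi)\tdots\rmD^2\phi\dd x=\langle\ell(t),\phi\rangle,
\end{equation}
and for all $\psi\in C^1(\overline Q)$ with $\psi(T)=0$,
\begin{equation}\label{eq:wd}
\int_Q\calM\nabla\mu\cdot\nabla\psi-c\dot\psi\dd x\dd t+\int_\Sigma\kappa(\mu_\Gamma-\mu_\ext)\psi\dd S\dd t=\int_\Omega c_0\psi(0)\dd x.
\end{equation}
\end{enumerate}
A weak solution is \emph{dissipative} if, for a.e.\ $t$,
\begin{multline}\label{eq:edi}
\calE(t,\chi(t),c(t))+\int_0^t\Big(2\calR(\chi,\dot\chi,c)+\int_\Omega\calM\nabla\mu\cdot\nabla\mu\dd x+\int_{\pl\Omega}\kappa(\mu_\Gamma-\mu_\ext)\mu_\Gamma\dd S\Big)\dd t'\\
\le\calE(0,\chi_0,c_0)-\int_0^t\langle\dot\ell,\chi\rangle\dd t'.
\end{multline}
\end{Def}

The integrability of $c$ is described by the exponents
\[
\omega_0:=m+2(1+r),\qquad \omega:=\omega_0+\tfrac2d(2+r).
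\]

\begin{Th}[Existence]\label{th:ex}
Let \ref{A1}--\ref{A7} hold. If $m+r\ge0$, assume $\alpha\le\alpha_*$. If $m+r<0$, assume $\alpha=0$ or $\alpha<1+r$. Then there is a dissipative weak solution with
\[
c\in L^\omega(Q),\qquad \calM\nabla\mu\in L^s(Q)\quad\text{for }s=\frac{2\omega}{\omega+m}.
\]
If $r=-1$ or $\alpha\le1+r$, it also satisfies $\nabla\max\{c,1\}^{\omega_0/2}\in L^2(Q)$.
\end{Th}

\begin{Th}[Non-existence]\label{th:non}
Let $d\ge2$, $p>d$, $p\ge3$, $m>0$, $r\ge-1$, $m+r\ge0$ and $\alpha>\alpha_*$. Then there are frame-indifferent constitutive functions and data on the unit ball that satisfy \ref{A1}--\ref{A7} and admit no dissipative weak solution on any interval $(0,T')$, $0<T'\le T$. They can be chosen with $\scrH(G)=|G|^p$, $\kappa=1$, $\mu_\ext=0$, and with $\Phi$ and $\calM=MI$ smooth for $c>0$ and such that, for all $F$ and all $c>0$,
\[
\tfrac12c^m\le M\le2c^m,\qquad \tfrac1C(c^{-1}+c^r)\le\pl^2_{cc}\Phi\le C(c^{-1}+c^r),\qquad|\pl^2_{Fc}\Phi|\le c^\alpha.
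\]
\end{Th}

Thus the counterexample meets every assumption of \cite{vOL} except the restrictions on $m$ and $\alpha$.

\begin{Rem}[Comparison of regularity]
Under the assumptions of \cite{vOL} we may take $\alpha\le1+r$. Then $\sigma_\el\in L^\infty(0,T;L^1(\Omega))$, and our exponent $s$ is at least the one given there. For $0<c\le1$ those assumptions and \eqref{eq:chain} yield $c^{m-2}|\nabla c|^2\le C(\calM\nabla\mu\cdot\nabla\mu+|\rmD^2\chi|^2)$. Together with the last statement of Theorem~\ref{th:ex}, this gives all the gradient bounds of \cite{vOL}. The boundary potential is controlled with the weight $\kappa$, as in the a priori estimates of that paper.
\end{Rem}

\begin{Ex}[Biot model and ideal gas]
Let $\Phi_\el$ be $C^2$ and sufficiently coercive. The Biot energy
\[
\Phi_\el(F)+\tfrac12M_B\big(c-c_{\rm eq}-\beta(\det F-1)\big)^2+kc\big(\log(c/c_{\rm eq})-1\big),\qquad M_B>0,\ k\ge0,
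\]
has $r=\alpha=0$. The ideal gas energy $\Phi_\el(F)+c\log(c/\det F)-c$ has $r=-1$ and $\alpha=0$. Theorem~\ref{th:ex} applies to both for every $m>0$ and every $p>d$. The value $k=0$ (pure Darcy flow) and the impermeable boundary $\kappa=0$ are included.
\end{Ex}

\section{Time-discretization of a constrained problem}\label{sec:disc}

In this section and the next, the hypotheses of Theorem~\ref{th:ex} are in force. For large $n\in\N$ we confine the concentration to $[0,n]$. Let $b_n(F,\mu)$ be the minimizer of $c\mapsto\Phi(F,c)-\mu c$ over $[0,n]$. It is continuous by strict convexity. By the implicit function theorem, each truncation $[b_n]_a$ is Lipschitz on $\sfF_R\times\R$. We also set $\calM_n(F,c)=\calM(F,\max\{c,1/n\})$.

Let $\tau\le1/n$ with $T/\tau\in\N$, $t_k=k\tau$, and $\delta_\tau h^k=(h^k-h^{k-1})/\tau$. Let $\mu_\ext^k$ be the mean of $\mu_\ext$ over $(t_{k-1},t_k)$. We start from $\chi^0=\chi_0$ and $c^0=\min\{c_0,n\}$. In step $k$, we first seek $\mu^k\in H^1(\Omega)$ and $c^k=b_n(\nabla\chi^{k-1},\mu^k)$ with
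\begin{equation}\label{eq:dd}
\int_\Omega\delta_\tau c^k\psi+\calM_n(\nabla\chi^{k-1},c^k)\nabla\mu^k\cdot\nabla\psi+\tfrac1n\mu^k\psi\dd x+\int_{\pl\Omega}\kappa(\mu^k-\mu^k_\ext)\psi\dd S=0
\end{equation}
for all $\psi\in H^1(\Omega)$. Then we let $\chi^k$ minimize
\begin{equation}\label{eq:min}
\chi\mapsto\calE(t_k,\chi,c^k)+\tau\calR\big(\chi^{k-1},(\chi-\chi^{k-1})/\tau,c^k\big)
\end{equation}
among all $\chi\in W^{2,p}_\id$ with $\det\nabla\chi>0$.

\begin{Lemma}[Time-discrete solutions]
Both steps are solvable, and for all $\phi\in W^{2,p}_0$
\begin{equation}\label{eq:dm}
\int_\Omega\big(\sigma_\el(\nabla\chi^k,c^k)+\sigma_\vi(\nabla\chi^{k-1},\nabla\delta_\tau\chi^k,c^k)\big):\nabla\phi+\mfh(\rmD^2\chi^k)\tdots\rmD^2\phi\dd x=\langle\ell(t_k),\phi\rangle.
\end{equation}
\end{Lemma}

\begin{proof}
Given $\wt\mu\in L^2(\Omega)$, replace $c^k$ in \eqref{eq:dd} by $b_n(\nabla\chi^{k-1},\wt\mu)$. The resulting linear problem is coercive and has bounded data, uniformly in $\wt\mu$. Its solution therefore stays in a fixed ball of $H^1(\Omega)$, and it depends continuously on $\wt\mu$ by dominated convergence. Schauder's theorem gives $\mu^k$.

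By \ref{A1}, \ref{A3}(i) and Lemma~\ref{lem:HK}, each sublevel set of \eqref{eq:min} is bounded in $W^{2,p}$, and its gradients lie in one set $\sfF_R$. The embedding $W^{2,p}\subset C^1(\overline\Omega)$ is compact and $\scrH$ is convex, so a minimizer exists. Since $c^k$ is bounded, we can differentiate at the minimizer, which gives \eqref{eq:dm}.
\end{proof}

On $(t_{k-1},t_k]$ we put $(\chi_n,\underline\chi_n,c_n,\mu_n)=(\chi^k,\chi^{k-1},c^k,\mu^k)$. The piecewise affine interpolants are $\wh\chi_n$ and $\wh c_n$, and
\[
\calD_n(t):=\int_\Omega\calM_n(\nabla\underline\chi_n,c_n)\nabla\mu_n\cdot\nabla\mu_n\dd x.
\]

\begin{Lemma}[Energy estimates]\label{lem:en}
There are $C$ and $R$, independent of $n$ and $\tau$, such that $\nabla\chi^k\in\sfF_R$ for all $k$ and
\begin{gather}
\sup_t\Big(\|\chi_n\|_{W^{2,p}}+\int_\Omega c_n\log^+c_n+c_n^{2+r}\dd x\Big)\le C,\label{eq:e1}\\
\int_0^T\|\dot{\wh\chi}_n\|^2_{H^1}+\calD_n+\tfrac1n\|\mu_n\|^2_{L^2(\Omega)}+\|\sqrt\kappa\mu_n\|^2_{L^2(\pl\Omega)}\dd t\le C.\label{eq:e2}
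\end{gather}
Moreover, $\tau=\tau_n$ can be chosen such that, for all $k$,
\begin{multline}\label{eq:dedi}
\calE(t_k,\chi^k,c^k)+\int_0^{t_k}\Big(2\calR(\underline\chi_n,\dot{\wh\chi}_n,c_n)+\calD_n+\tfrac1n\|\mu_n\|_{L^2}^2+\int_{\pl\Omega}\kappa(\mu_n-\mu_\ext)\mu_n\dd S\Big)\dd t\\
\le\calE(0,\chi_0,c_0)-\int_0^{t_k}\langle\dot\ell,\underline\chi_n\rangle\dd t+\tfrac1n .
\end{multline}
\end{Lemma}

\begin{proof}
The definition of $b_n$ gives $\Phi(\nabla\chi^{k-1},c^k)-\Phi(\nabla\chi^{k-1},c^{k-1})\le\mu^k(c^k-c^{k-1})$. For large $n$ we also have $\Phi(\nabla\chi_0,c^0)\le\Phi(\nabla\chi_0,c_0)$. We test \eqref{eq:dd} with $\mu^k$, compare $\chi^k$ with $\chi^{k-1}$ in \eqref{eq:min}, and sum. This yields \eqref{eq:dedi} with $\calR$ in place of $2\calR$. Since $\|\chi\|_{W^{2,p}}\le C(C+\calE)$, Young's inequality and the discrete Gronwall lemma bound the energy and the dissipation. Lemma~\ref{lem:HK} and two integrations of \ref{A3}(ii) give $R$, \eqref{eq:e1} and \eqref{eq:e2}.

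The increments $\nabla\chi^k-\nabla\chi^{k-1}$ are bounded in $W^{1,p}$ and of order $\sqrt\tau$ in $L^2$. Hence they tend to zero uniformly as $\tau\to0$. Instead of comparing energies, we now test \eqref{eq:dm} with $\chi^k-\chi^{k-1}$. We use the convexity of $\scrH$ and the uniform continuity of $\pl_F\Phi$ on $\sfF_{2R}\times[0,n]$. This produces $2\calR$, with a total error $o(1)\|\nabla\dot{\wh\chi}_n\|_{L^1(Q)}$ as $\tau\to0$ for fixed $n$. We choose $\tau_n$ so that the error is at most $1/n$.
\end{proof}

From now on $\tau=\tau_n$. The identity \eqref{eq:chain} holds for $(\underline\chi_n,c_n,\mu_n)$ a.e.\ on $\{0<c_n<n\}$, and $\nabla c_n=0$ a.e.\ on $\{c_n=n\}$. Since $p>2$, it follows that
\begin{equation}\label{eq:trunc}
\|[c_n]_a\|_{L^2(0,T;H^1(\Omega))}\le C_a .
\end{equation}

\begin{Lemma}[Higher integrability]\label{lem:int}
For all $t\in(0,T]$ we have $\int_\Omega c_n^\omega\dd x\le C(1+\calD_n)$. If $m+r\ge0$, there is $\omega'>\omega$ with $\int_\Omega c_n^{\omega'}\dd x\le C(1+\calD_n)^{1+2/d}$. If $r=-1$ or $\alpha\le1+r$, then $\|\nabla\max\{c_n,1\}^{\omega_0/2}\|_{L^2}^2\le C(1+\calD_n)$.
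\end{Lemma}

\begin{proof}
We fix $t$ and write $c,\mu,\calD$ for $c_n,\mu_n,\calD_n$. Let $u\in H^1(\Omega)$ be a function with $\max\{c,1\}/C\le u\le C\max\{c,1\}$, to be chosen below. For $i\ge0$ put
\[
A_i=\{u>2^i\},\qquad z_i=\min\{(2^{-i}u-1)^+,1\},\qquad X_i=2^{i\omega_0}\|\nabla z_i\|^2_{L^2}.
\]
Then $1_{A_{i+1}}\le z_i\le1_{A_i}$, and $X_i$ is comparable to $\int_{A_i\setminus A_{i+1}}u^{m+2r}|\nabla u|^2\dd x$. Only finitely many $X_i$ are nonzero. By \eqref{eq:e1},
\begin{equation}\label{eq:Ai}
|A_i|\le C2^{-i(2+r)}\qquad\text{and}\qquad|A_i|\le C2^{-i}/(1+i).
\end{equation}
We first show that $u$ can be chosen such that $\sum_{i\ge i_0}X_i\le C(1+\calD)$, with $i_0$ independent of $n$ and $t$.

\emph{Step 1.} In Case~II take $u=\min\{n,\max\{\mu,1\}^{1/(1+r)}\}$. It is comparable to $\max\{c,1\}$, because $\pl_c\Phi$ is comparable to $c^{1+r}$ for large $c$. For large $i_0$ we have $c\ge1$ on $A_{i_0}$, and there $u^{m+2r}|\nabla u|^2\le Cc^m|\nabla\mu|^2$. The claim follows from \ref{A2}.

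\emph{Step 2.} Let $r=-1$ or $\alpha\le1+r$, and take $u=\max\{c,1\}$. By the chain rule,
\begin{equation}\label{eq:pt}
c^{m+2r}|\nabla c|^2\le Cc^m|\nabla\mu|^2+Cc^{m+2\alpha}|\rmD^2\underline\chi_n|^2\quad\text{on }\{c>1\}.
\end{equation}
For large $i$, H\"older's inequality and Lemma~\ref{lem:P} give
\[
\int_{A_{i+1}}|\rmD^2\underline\chi_n|^2\dd x\le C\|z_i\|^2_{L^{2p/(p-2)}}\le C|A_i|^{\frac2d-\frac2p}\|\nabla z_i\|_{L^2}^2 .
\]
Therefore
\[
X_{i+1}\le C\int_{A_{i+1}\setminus A_{i+2}}c^m|\nabla\mu|^2\dd x+C2^{2i(\alpha-1-r)}|A_i|^{\frac2d-\frac2p}X_i .
\]
By \eqref{eq:Ai}, the coefficient of $X_i$ tends to zero as $i\to\infty$. In Case~I this uses $\alpha\le\frac1d-\frac1p$ and the second bound in \eqref{eq:Ai}. We choose $i_0$ such that the coefficient is at most $\frac12$ for $i\ge i_0$. For $i\le i_0$, \eqref{eq:pt} gives $X_i\le C(1+\calD)$ directly. Summation yields $\sum_{i\ge0}X_i\le C(1+\calD)$. This also proves the last assertion of the lemma.

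\emph{Step 3.} In both cases, Lemma~\ref{lem:P} shows for large $i$ that
\begin{equation}\label{eq:rec}
|A_{i+1}|\le\|z_i\|_{L^2}^2\le C|A_i|^{2/d}2^{-i\omega_0}X_i .
\end{equation}
With \eqref{eq:Ai} we get $2^{i\omega}|A_{i+1}|\le CX_i$, and summation gives the first assertion. Inserting $|A_i|\le C(1+\calD)2^{-i\omega}$ into \eqref{eq:rec} gives the second one for every $\omega'<\omega_0+2\omega/d$. This number exceeds $\omega$, since $m+r\ge0$ implies $\omega>2+r$.
\end{proof}

Consequently, $\calM_n(\nabla\underline\chi_n,c_n)$ is bounded in $L^{\omega/m}(Q)$. Since $s/(2-s)=\omega/m$, H\"older's inequality gives
\begin{equation}\label{eq:flux}
\|\calM_n(\nabla\underline\chi_n,c_n)\nabla\mu_n\|_{L^s(Q)}\le C .
\end{equation}

\section{Limit passage \texorpdfstring{$n\to\infty$}{}}\label{sec:lim}

The next proposition completes the proof of Theorem~\ref{th:ex}.

\begin{Prop}[Limit passage]
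A subsequence of $(\chi_n,c_n)$ converges to a dissipative weak solution with the properties stated in Theorem~\ref{th:ex}.
\end{Prop}

\begin{proof}
We pass to subsequences without relabeling.

\emph{Step 1: Compactness.} By Lemma~\ref{lem:en} and the Aubin--Lions lemma, $\wh\chi_n\to\chi$ weakly$^*$ in $L^\infty(0,T;W^{2,p})\cap H^1(0,T;H^1)$ and strongly in $C([0,T];C^1(\overline\Omega))$. The gradients of $\chi_n$ and $\underline\chi_n$ converge uniformly to $\nabla\chi$ as well.

By \eqref{eq:e1}, the functions $c_n$ are equi-integrable, and $\sup_n\|c_n-[c_n]_a\|_{L^1(Q)}\to0$ as $a\to0$. Let $\Omega'\Subset\Omega$, and let $\rho_\eps$ be a mollifier in space. Together with \eqref{eq:trunc} we obtain
\[
\sup_n\|c_n-\rho_\eps*c_n\|_{L^1((0,T)\times\Omega')}\to0\quad\text{as }\eps\to0 .
\]
For fixed small $\eps$, the functions $\rho_\eps*c_n$ are bounded in $BV((0,T)\times\Omega')$ by \eqref{eq:dd}, \eqref{eq:e2} and \eqref{eq:flux}. Hence $c_n\to c$ in $L^1(Q)$ and a.e. By continuity of translations, also $\wh c_n\to c$ in $L^1(Q)$. Moreover, $[c_n]_a\rightharpoonup[c]_a$ in $L^2(0,T;H^1(\Omega))$. The asserted bounds on $c$ follow by lower semicontinuity.

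\emph{Step 2: Diffusion equation.} The matrices $B_n=\calM_n(\nabla\underline\chi_n,c_n)^{1/2}$ converge a.e.\ to $B=\calM(\nabla\chi,c)^{1/2}$. They also converge in $L^2(Q)$, because $\omega>m$. Let $Y$ be the weak $L^2$-limit of $B_n\nabla\mu_n$. Then the fluxes converge weakly in $L^s(Q)$ to $BY$. If $\vartheta\in C_c(a,1/a)$ and $n>1/a$, then
\[
\vartheta(c_n)B_n\nabla\mu_n=\vartheta(c_n)B_n\big(\pl^2_{Fc}\Phi(\nabla\underline\chi_n,c_n)\rmD^2\underline\chi_n+\pl^2_{cc}\Phi(\nabla\underline\chi_n,c_n)\nabla[c_n]_a\big).
\]
The coefficients on the right are bounded and converge a.e. Thus $Y=B\nabla\mu$ on $\{c>0\}$. On $\{c=0\}$ we have $B=0$. So
\begin{equation}\label{eq:Y}
BY=\calM\nabla\mu\qquad\text{and}\qquad|Y|^2\ge\calM\nabla\mu\cdot\nabla\mu\qquad\text{a.e.\ in }Q.
\end{equation}

The inequality $\|z\|^2_{L^2(\pl\Omega)}\le C\|z\|_{L^2}\|z\|_{H^1}$ shows that $[c_n]_a\to[c]_a$ in $L^2(\Sigma)$. Hence the traces of $c_n$ converge a.e.\ in $[0,\infty]$ to the trace of $c$. The relation $c_n=b_n(\nabla\underline\chi_n,\mu_n)$ also holds for the traces, since $[b_n]_a$ is Lipschitz. Let $\sqrt\kappa\mu_n\rightharpoonup\sqrt\kappa\mu_\Gamma$ in $L^2(\Sigma)$. By Mazur's lemma,
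\[
\liminf\mu_n\le\mu_\Gamma\le\limsup\mu_n\quad\text{a.e.\ where }\kappa>0 .
\]
Where $c=\infty$ we have $\mu_n\to\infty$, so this part of $\{\kappa>0\}$ is null. Where $0<c<\infty$ we have $\mu_n\to\pl_c\Phi(\nabla\chi,c)$. Where $c=0$ we have $\limsup\mu_n\le\pl_c\Phi(\nabla\chi,a)$ for all $a>0$. This proves Definition~\ref{def}(iii). Since $\mu_n/n\to0$ in $L^2(Q)$, \eqref{eq:wd} follows from \eqref{eq:dd}.

\emph{Step 3: Mechanical equation.} The stresses $\sigma_n=\sigma_\el(\nabla\chi_n,c_n)$ converge a.e.\ to $\sigma=\sigma_\el(\nabla\chi,c)$, and $|\sigma_n|\le C(1+c_n^{1+\alpha})$ by \ref{A3}. If $m+r<0$, they are equi-integrable by \eqref{eq:e1} and converge in $L^1(Q)$.

If $m+r\ge0$, then $1+\alpha\le\omega$, so $\sigma\in L^1(Q)$. The second bound of Lemma~\ref{lem:int} and Vitali's theorem give
\[
1_{\{\calD_n\le L\}}(\sigma_n-\sigma)\to0\quad\text{in }L^1(Q)\qquad\text{for every }L>0.
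\]
The set of times where $\calD_n>L$ has measure at most $C/L$. So in both cases $\|\sigma_n(t)-\sigma(t)\|_{L^1(\Omega)}\to0$ in measure on $(0,T)$, and then a.e.\ for a subsequence. By Egorov's theorem, the convergence is uniform on sets $\mathcal I\subset(0,T)$ of measure arbitrarily close to $T$.

The viscous stresses converge weakly in $L^2(Q)$ to $\sigma_\vi(\nabla\chi,\nabla\dot\chi,c)$ by \ref{A4}. We test \eqref{eq:dm} with $\chi_n(t)-\chi(t)$ and integrate over $\mathcal I$. This gives
\[
\int_{\mathcal I}\int_\Omega\mfh(\rmD^2\chi_n)\tdots(\rmD^2\chi_n-\rmD^2\chi)\dd x\dd t\to0 .
\]
The map $\mfh$ is monotone, continuous and of growth $p-1$. Minty's argument therefore yields $\mfh(\rmD^2\chi_n)\rightharpoonup\mfh(\rmD^2\chi)$ in $L^{p'}(\mathcal I\times\Omega)$. Thus \eqref{eq:wm} holds a.e.\ in $\mathcal I$, and hence a.e.\ in $(0,T)$.

\emph{Step 4: Energy-dissipation inequality.} Let $t$ be such that $c_n(t)\to c(t)$ a.e., and use \eqref{eq:dedi} with $t\in(t_{k-1},t_k]$. The energy is lower semicontinuous by Fatou's lemma and the convexity of $\scrH$. The viscous, diffusive and quadratic boundary terms are squared $L^2$-norms of weakly convergent sequences. The terms containing $\mu_\ext$ and $\ell$ converge. With \eqref{eq:Y} we obtain \eqref{eq:edi}.
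\end{proof}

\begin{Rem}[Role of the integrability of the stress]
In Case~II the exponent $\alpha$ is needed only in Step~3. Iteration of \eqref{eq:rec} bounds $\|c_n(t)\|_{L^{\omega'}}$ in terms of $\calD_n(t)$ for every $\omega'<\omega_0d/(d-2)$. If $1+\alpha$ is below this number, then $\sigma(t)\in L^1(\Omega)$ for a.e.\ $t$ by Fatou's lemma, and Step~3 applies on the sets $\{\|\sigma(t)\|_{L^1}\le L\}$. The limit then has all properties in Definition~\ref{def}, except that $t\mapsto\|\sigma(t)\|_{L^1}$ need not be integrable. The next section shows that this integrability can indeed fail, at $t=0$.
\end{Rem}

\section{Non-existence above the critical exponent}\label{sec:non}

We now prove Theorem~\ref{th:non}. Let $\Omega=B_1$, $\Gamma_D=\pl\Omega$, $\kappa=1$, $\mu_\ext=0$ and $\scrH(G)=|G|^p$, and let $\mathbb D$ be the identity. Put $\Phi_\el(F)=|F|^2+(\det F)^{-q}$ with $q=\frac{pd}{p-d}$. Fix a smooth function $E_0$ on $(0,\infty)$ with
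\[
E_0(1)=E_0'(1)=0,\qquad E_0''>0,\qquad E_0''(c)=1/c\ \text{ for }c\le1,\qquad E_0''(c)=c^r\ \text{ for }c\ge2 ,
\]
and let $H(c|\bar c)=E_0(c)-E_0(\bar c)-E_0'(\bar c)(c-\bar c)$. Choose $b,\gamma>0$ and $\eps\in(0,1)$ with
\begin{gather}
(1-\gamma)p<b(2+r)<d,\qquad \gamma<(1-\eps)b(\alpha-1-r),\label{eq:par1}\\
\gamma>d-b\ \text{ in Case I},\qquad\gamma>d+2+b(m-2)\ \text{ in Case II}.\label{eq:par2}
\end{gather}
This is possible because $\alpha>\alpha_*$. Indeed, as $b\uparrow d/(2+r)$ and $\eps\downarrow0$, the conditions become
\[
1-\frac dp<\gamma<d\alpha\ \text{ in Case I},\qquad 2+\frac{d(m+r)}{2+r}<\gamma<\frac{d(\alpha-1-r)}{2+r}\ \text{ in Case II}.
\]
We also fix an even integer $N>\gamma$. The constant $C_*\ge1$ below depends only on these parameters and is determined in the proof of Lemma~\ref{lem:infl}.

A \emph{law} is a pair $(\Phi,M)$ of frame-indifferent functions, smooth for $c>0$, with
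\begin{equation}\label{eq:law}
\Phi=\Phi_\el+E_0\ \text{ for }c\le1,\qquad E_0''/C_*\le\pl^2_{cc}\Phi\le C_*E_0'',\qquad\tfrac12c^m\le M\le2c^m .
\end{equation}
Its mobility is $\calM=MI$. We write $\vr=|x|$ and $e=x/|x|$.

\begin{Def}[Configuration]
A \emph{configuration} consists of a law, a force $f$ as in \ref{A5}, a time $\theta\in(0,T]$, and a solution $(\bar\chi,\bar c)$ on $[0,\theta]$. Here $\bar\chi=\lambda(\vr)x$ is smooth and independent of time, and $\bar c\ge1$ is radial and smooth on $[0,\theta]\times\overline\Omega$. Let $\bar F=\nabla\bar\chi$, and let $\bar\mu$ and $\bar\sigma$ be the chemical potential and the elastic stress of this solution. We require:
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} $\lambda$ is nondecreasing, $\lambda(0)>\frac14$, $\lambda=1$ near $\vr=1$, and $\lambda'=N\vr^{N-1}$ near $\vr=0$.
\item\label{C2} $\bar\mu(0,\cdot)$ is nonincreasing in $\vr$ and vanishes near $\pl\Omega$.
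\item\label{C3} $\pl_F(\Phi-\Phi_\el)$ and $\pl_FM$ vanish for all $c$ and all $F$ in a neighbourhood of the set $\{\bar F(x)\mid x=0\text{ or }\frac12\le|x|\le1\}$.
\item\label{C4} $\pl^2_{cc}\Phi=c^r$ and $M=c^m$ for all $F$ and all $c$ above some constant.
\end{enumerate}
\end{Def}

A first configuration is given by $\Phi=\Phi_\el+E_0$, $M=c^m$, $\bar c=1$ and any smooth $\lambda$ as in \ref{C1}. The force is defined by \eqref{eq:sysa}, and it is bounded because $p\ge3$.

\begin{Lemma}[Stability]\label{lem:stab}
For every configuration and every $J\in\N$ there is $\delta>0$ with the following property. Let $(\wt\Phi,\wt M)$ be a law that agrees with $(\Phi,M)$ for $c\le1/\delta$, and let
\[
\|\wt f-f\|_{W^{1,\infty}(0,T;L^2)}+\|\chi_0-\bar\chi\|_{W^{2,p}}+\int_\Omega H(c_0|\bar c(0))\dd x\le\delta .
\]
Let $(\chi,c)$ be a dissipative weak solution on $Q_\theta=(0,\theta)\times\Omega$ for this law and the data $\wt f,\chi_0,c_0$. If $\|\wt M\nabla\mu\|_{L^{1+1/J}(Q_\theta)}\le J$, then
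\[
\|\pl_F\wt\Phi(\nabla\chi,c)\|_{L^1(Q_\theta)}\ge\|\bar\sigma\|_{L^1(Q_\theta)}-1 .
\]
\end{Lemma}

\begin{proof}
All constants depend only on the configuration, and $\delta$ is small. By \eqref{eq:edi}, \eqref{eq:law} and Lemma~\ref{lem:HK}, we have $\|\chi(t)\|_{W^{2,p}}+\|c(t)\|_{L^1}\le C$ and $F:=\nabla\chi\in\sfF_R$. Put $u=\chi-\bar\chi$, $H=H(c|\bar c)$, $X=H+|\nabla u|^2$, and
\[
P=\wt\Phi(F,c)-\Phi(\bar F,\bar c)-\bar\sigma:\nabla u-\bar\mu(c-\bar c).
\]
We expand first in $c$ at fixed $F$, and then in $F$ at fixed $\bar c$. This gives
\begin{equation}\label{eq:coer}
P\ge H/C_*-C|\nabla u||c-\bar c|-C|\nabla u|^2\ge H/(2C_*)-C|\nabla u|^2,
\end{equation}
since $\nabla u$ is bounded and $H$ is locally quadratic and superlinear. The same expansion shows $\int_\Omega P(0)\dd x\le C\delta$.

\emph{Step 1.} As $\bar\chi$ is static, $\chi$ may be replaced by $u$ in the three load terms of \eqref{eq:edi}. Replacing $\wt f$ by $f$ costs $C\delta$. We express the load $f$ by the equation for $\bar\chi$ and use the convexity of $\scrH$. Finally we use \eqref{eq:wd}, tested with $\bar\mu$ on $(0,t)$. For a.e.\ $t$ the result is
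\begin{equation}\label{eq:rel}
\int_\Omega P(t)+\int_0^t2\calR\le C\delta-\int_0^t\!\int_\Omega\big(\wt M\nabla\mu\cdot(\nabla\mu-\nabla\bar\mu)+\dot{\bar c}\,\mathcal L\big)-\int_0^t\!\int_{\pl\Omega}\mu_\Gamma(\mu_\Gamma-\bar\mu),
\end{equation}
where $\mathcal L=\pl^2_{Fc}\Phi(\bar F,\bar c):\nabla u+\pl^2_{cc}\Phi(\bar F,\bar c)(c-\bar c)$.

Let $K=1+\max\bar\mu$, and let $z$ be the truncation of $\mu-\bar\mu$ to $[-K,K]$, with $\mu=-\infty$ on $\{c=0\}$. On the set $G=\{|\mu-\bar\mu|<K\}$ we have $1/C\le c\le C$ by \eqref{eq:law}. Hence $z\in L^2(0,\theta;H^1(\Omega))$. Outside $G$ we have $X\ge1/C$. Moreover $|\mathcal L-z|\le CX$: use Taylor's formula where $X$ is small, and $|\mathcal L-z|\le C(1+c)$ elsewhere. The diffusion equation for $\bar c$ gives, with $\bar M=M(\bar F,\bar c)$,
\[
-\int_\Omega\dot{\bar c}\,z=\int_\Omega\bar M\nabla\bar\mu\cdot\nabla z+\int_{\pl\Omega}\bar\mu z .
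\]
With $v=\mu_\Gamma-\bar\mu$, the boundary integrands add up to $-v^2-\bar\mu(v-z)\le0$. So the right-hand side of \eqref{eq:rel} is at most $C\delta+\int_0^t\int_\Omega(CX+\mathcal B)$, where
\[
\mathcal B=-\wt M\nabla\mu\cdot(\nabla\mu-\nabla\bar\mu)+\bar M\nabla\bar\mu\cdot\nabla z .
\]
On $G$ we have $\mathcal B=-\wt M|\nabla z|^2+(\bar M-\wt M)\nabla\bar\mu\cdot\nabla z\le CX$. Outside $G$,
\begin{equation}\label{eq:B}
\mathcal B\le-\tfrac12\wt M|\nabla\mu|^2+C\min\{\wt M,|\wt M\nabla\mu|\}.
\end{equation}

\emph{Step 2.} We estimate the last term in \eqref{eq:B}. Let $\wh c=(E_0')^{-1}(\mu)$, let $K_1$ be a large constant, and let $K_2=\delta^{-1/2}$. By \ref{C4}, $\pl_c\Phi-E_0'$ is bounded for $F\in\sfF_R$. By monotonicity in $c$, there is thus $C_1$, independent of $K_1$, such that for all $\nu\in[K_1,K_2]$
\[
\wh c\le\nu\ \Rightarrow\ c\le C_1\nu,\qquad\wh c\ge\nu\ \Rightarrow\ c\ge\nu/C_1 .
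\]
We split the complement of $G$ into three parts. Where $\wh c\le2K_1$, we have $\wt M\le C(K_1)X$. The set $\{\wh c\ge K_2\}$ has measure at most $C/K_2$, so the integral of $|\wt M\nabla\mu|$ over it is at most $CJK_2^{-1/(J+1)}$. For the remaining part put
\[
\psi=\min\{\max\{\wh c,K_1\},K_2\}^{m/2}-K_1^{m/2}.
\]
Then $\wt M\le C\psi^2$ on $\{2K_1<\wh c<K_2\}$, and $|\{\psi(t)\ne0\}|\le C/K_1$. Since $r\ge-1$, also $|\nabla\psi|^2\le C\wt M|\nabla\mu|^21_{\{\wh c>K_1\}}$. Lemma~\ref{lem:P} yields
\[
\int_{\{2K_1<\wh c<K_2\}}\wt M\dd x\le CK_1^{-2/d}\int_{\{\wh c>K_1\}}\wt M|\nabla\mu|^2\dd x .
\]
For large $K_1$ the set $\{\wh c>K_1\}$ does not meet $G$, and this term is absorbed in \eqref{eq:B}.

\emph{Step 3.} By \eqref{eq:coer} and Korn's inequality we have shown that
\[
\int_\Omega H(t)+\int_0^t\|\nabla\dot u\|_{L^2}^2\le o(1)+C\|\nabla u(t)\|^2_{L^2}+C\int_0^t\!\int_\Omega X\qquad\text{as }\delta\to0 .
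\]
Now $\|\nabla u(t)\|_{L^2}^2\le C\delta^2+2\int_0^t\|\nabla u\|_{L^2}\|\nabla\dot u\|_{L^2}$. The inequalities of Young and Gronwall give $\int_{Q_\theta}X=o(1)$. Finally, $|\pl_F\wt\Phi(F,c)|\ge|\bar\sigma|-C\sqrt X$ pointwise. This follows from smoothness where $X$ is small, and from the boundedness of $\bar\sigma$ elsewhere. The claim follows by integration.
\end{proof}

\begin{Lemma}[Inflation of the stress]\label{lem:infl}
Let a configuration be given, marked by the superscript $\circ$, and let $\delta>0$. Then there is a configuration with $\theta\le\delta$ such that
\begin{enumerate}[label=\rm(\roman*)]
\item the two laws agree for $c\le1/\delta$, and $|\pl^2_{Fc}(\Phi-\Phi^\circ)|\le\delta c^\alpha$ everywhere;
\item $\|f-f^\circ\|_{W^{1,\infty}(0,T;L^2)}+\|\bar\chi-\bar\chi^\circ\|_{W^{2,p}}\le\delta$;
\item $\bar c(0)=\bar c^\circ(0)$ outside $B_\delta$, and $\bar c(0)\le\max\{\bar c^\circ(0),C_*\vr^{-b}\}$;
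\item $\|\bar\sigma\|_{L^1(Q_\theta)}\ge1/\delta$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We first construct the concentration and the deformation, and then a law for which they form a solution. For a small length $h$ we set
\[
k=h^{-b},\qquad y=\vr/h,\qquad\tau=tk^{m+r}/h^2 .
\]
In Case~II let $y_0=1/8$. In Case~I let $y_0=h^A$, where $A\ge1$ satisfies $(1+A)(\gamma+b-d)>2+b(m-1)$. By \eqref{eq:par2}, in both cases
\begin{equation}\label{eq:large}
h^{2+b(m+r)}(hy_0)^{d-\gamma-b(2+r)}\to\infty\quad\text{as }h\to0 .
\end{equation}
We call $\{y_0/4<y<9\}$ the \emph{shell}. All constants are independent of $h$. Those in Step~1 and in the bounds for $\phi_1$ in Step~4 are also independent of the given configuration.

\medskip\emph{Step 1: A separable solution.} Choose a smooth nonincreasing function $w_0(y)$ that is constant on $[0,y_0]$, equal to $y^{-b}$ on $[2y_0,\frac12]$, and equal to $1$ on $[1,\infty)$, with $|yw_0'|\le Cw_0$. Fix a smooth nondecreasing $w_1$ with $w_1=0$ on $[0,1]$ and $w_1=1$ on $[2,\infty)$. Since $b<d$, there is $\beta_*$ with $2^{-2-r}\beta_*>\int_0^1y^d|w_0'|\dd y$ for all $h$. For $\beta\in[0,\beta_*]$ put
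\[
w=\frac{w_0+\beta w_1}{1+\beta}.
\]
Then $w=1$ for $y\ge2$, and $kw$ is comparable to $\vr^{-b}$ in the shell. For $\nu>0$ let $v$ solve the Volterra equation
\begin{equation}\label{eq:v}
y^{d-1}w^mv^{m+r}v'=-\nu\int_0^y\xi^{d-1}wv\dd\xi,\qquad v(0)=1 .
\end{equation}
We have $\int_0^y\xi^{d-1}w\dd\xi\le Cy^dw$. Also $w^{1-m}\le C$, because $m\ge1$ in Case~I and $w$ is comparable to $1$ in Case~II. Thus $|v'|\le C\nu y$ as long as $v\ge\frac12$. We fix $\nu$ so small that $\frac12\le v\le1$ on $[0,9]$ for all $h$ and $\beta$.

The function $v$ is decreasing and depends continuously on $\beta$. It defines a smooth radial function, because $w$ is constant near $0$. The integral $\int_0^2y^dw'v^{2+r}\dd y$ is negative for $\beta=0$ and positive for $\beta=\beta_*$. So we can fix $\beta$ with
\begin{equation}\label{eq:mom}
\int_0^2y^dw'v^{2+r}\dd y=0 .
\end{equation}
This condition will give the stress a compact support. Let $S(\tau)$ solve $S'=-\nu S^{m+r+1}$ with $S(0)=1$. Let $E(c)=c\log c-c$ in Case~I and $E(c)=c^{2+r}/((1+r)(2+r))$ in Case~II. By \eqref{eq:v},
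\begin{equation}\label{eq:sep}
c_{\rm s}=kSwv\qquad\text{solves}\qquad\dot c_{\rm s}=\DIV\big(c_{\rm s}^m\nabla E'(c_{\rm s}/w)\big)\quad\text{for }y<9 .
\end{equation}

\medskip\emph{Step 2: Continuation to $\Omega$.} Choose smooth radial initial data that equal $kv$ for $y\le9$, are nonincreasing for $y\le10$, and equal $\bar c^\circ(0)$ for $y\ge10$. Let $c_{\rm a}$ solve the diffusion equation of the given configuration, with $F=\bar F^\circ$ and these data. Its potential $\mu_{\rm a}$ solves
\[
\dot\mu_{\rm a}=\pl^2_{cc}\Phi^\circ\,\DIV(M^\circ\nabla\mu_{\rm a}),\qquad M^\circ\nabla\mu_{\rm a}\cdot\vec n+\mu_{\rm a}=0\ \text{ on }\pl\Omega,
\]
where the coefficients are smooth positive functions of $(x,\mu_{\rm a})$. The initial potential is nonincreasing and vanishes near $\pl\Omega$, by \ref{C2} and \ref{C3}. The maximum principle gives $0\le\mu_{\rm a}\le\max\mu_{\rm a}(0)$. So the problem is uniformly parabolic and has a global smooth radial solution \cite[Ch.~V, \S7]{LSU}.

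The derivative $\pl_\vr\mu_{\rm a}$ solves a linear parabolic equation whose zeroth-order coefficient is bounded above. It is nonpositive at $t=0$, $\vr=0$ and $\vr=1$. Hence $\mu_{\rm a}$ stays nonincreasing in $\vr$.

By \ref{C3} there is $\vr_0\in(0,\frac12)$ such that $\Phi^\circ-\Phi_\el$ and $M^\circ$ do not depend on $F$ in an open ball containing $\bar F^\circ(\overline B_{\vr_0})$. The mass of $c_{\rm a}$ does not increase and is bounded uniformly in $h$. By monotonicity of $\mu_{\rm a}$ and \eqref{eq:law}, $c_{\rm a}\le C$ for $\vr\ge\vr_0/2$. Interior H\"older and Schauder estimates up to the initial time \cite{LSU} give
\begin{equation}\label{eq:far}
\|c_{\rm a}\|_{C^j([0,T]\times\{\vr_0\le\vr\le1/2\})}\le C_j\qquad\text{for all }j .
\end{equation}

In $B_{10h}$, the function $u=c_{\rm a}/k$ is nonincreasing in $y$ and at most $1$. There $\dot c_{\rm a}=\Delta\mathcal K(c_{\rm a})$, where $\mathcal K(c)=\int_1^cM^\circ\pl^2_{cc}\Phi^\circ$ satisfies $0\le\mathcal K(c_{\rm a})\le Ck^{m+r+1}$. In the variables $(\tau,x/h)$ we test with a fixed smooth probability density supported in $\{8<y<9\}$. By monotonicity, this gives $u\ge\frac12-C\tau$ for $y\le8$.

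Hence, for some $\tau_0>0$ and all small $h$, we have $\frac14\le u\le1$ on $[0,\tau_0]\times[3,8]$. By \ref{C4}, both $u$ and $u_1=Sv$ solve
\[
\pl_\tau u=y^{1-d}\pl_y(y^{d-1}u^{m+r}\pl_yu)
\]
there, with the same initial value $v$. By interior estimates, all their derivatives are bounded on $[0,\tau_0]\times[5,7]$, uniformly in $h$. Let $\psi(y)$ be smooth, with $\psi=0$ near $5$ and $\psi=1$ near $7$. On this rectangle define
\begin{gather*}
Z=y^{d-1}\int_0^\tau\big(u^{m+r}\pl_yu-u_1^{m+r}\pl_yu_1\big)\dd\tau',\\
\bar u=u_1+y^{1-d}\pl_y(\psi Z),\qquad \bar\jmath=u_1^{m+r}\pl_yu_1+y^{1-d}\psi\,\pl_\tau Z .
\end{gather*}
Then $\pl_\tau\bar u=y^{1-d}\pl_y(y^{d-1}\bar\jmath)$. The pair $(\bar u,\bar\jmath)$ equals $(u_1,u_1^{m+r}\pl_yu_1)$ near $y=5$ and $(u,u^{m+r}\pl_yu)$ near $y=7$. At $\tau=0$ we have
\[
\bar u=v,\qquad\pl_\tau\bar u=-\nu v,\qquad\pl_y\bar u=v'\le-1/C,\qquad\bar\jmath=v^{m+r}v' .
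\]
We decrease $\tau_0$, independently of $h$, so that $S\ge\frac12$, $\bar u\ge\frac14$, $\pl_\tau\bar u<0$, $\pl_y\bar u<0$, and $\bar\jmath/(\bar u^{m+r}\pl_y\bar u)\in[\frac23,\frac32]$. Then $(\tau,y)\mapsto(y,\bar u)$ is an embedding. So there is a smooth function $\mathsf m:\R^2\to[\frac12,2]$, equal to $1$ outside $(5,7)\times(\frac18,2)$, with
\begin{equation}\label{eq:m}
\bar\jmath=\mathsf m(y,\bar u)\,\bar u^{m+r}\pl_y\bar u .
\end{equation}
We set $\theta=\tau_0h^{2+b(m+r)}$. On $[0,\theta]$ we define $\bar c$ as $c_{\rm s}$ for $y\le5$, as $k\bar u$ for $5\le y\le7$, and as $c_{\rm a}$ for $y\ge7$. Property (iii) holds if $C_*$ is large and $h$ is small.

\medskip\emph{Step 3: Deformation and radial stress.} Let $\varphi(y)$ rise from $0$ to $1$ on $[y_0/2,y_0]$, equal $1$ on $[y_0,3]$, fall to $0$ on $[3,4]$, and vanish elsewhere. For both transitions we rescale the standard monotone step function built from $\exp(-1/\xi)$. Then $|y^j\varphi^{(j)}|\le C_j$ and $|y\varphi'|\le C\varphi(1+|\log\varphi|)^2$. Define $\lambda$ by
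\[
\lambda'=(\lambda^\circ)'+\vr^{\gamma-1}\varphi(y),\qquad\lambda=\lambda^\circ\ \text{ for }y\ge4 .
\]
Since $(1-\gamma)p<d$, we have $\bar\chi\to\bar\chi^\circ$ in $W^{2,p}$ as $h\to0$, and \ref{C1} holds. In the shell, $\lambda'=\vr^{\gamma-1}(N\vr^{N-\gamma}+\varphi)$ and $h^C\le\vr^{N-\gamma}\le1$. Therefore $\lambda'$ is comparable to $\vr^{\gamma-1}$ for $y_0\le y\le3$, and
\begin{equation}\label{eq:log}
|\vr\lambda''|\le C|\log h|^2\lambda'\quad\text{in the shell}.
\end{equation}
By rotational symmetry,
\[
\DIV\DIV\big(\mfh(\rmD^2\bar\chi)-\mfh(\rmD^2\bar\chi^\circ)\big)=\sff(\vr)e .
\]
The function $\sff$ is supported in $\{y_0/2\le y\le4\}$. It is smooth, because neither Hessian vanishes in the shell. The derivatives of order $j=2,3,4$ of both deformations are $O(\vr^{\gamma+1-j})$ there. Since $p\ge3$, we get $|\sff|\le C\vr^{(\gamma-1)(p-1)-2}$.

We have $\bar F=\lambda I+\vr\lambda'e\otimes e$. A field $\sigma=\varsigma(\vr)e\otimes e+\wt\varsigma(\vr)(I-e\otimes e)$ has divergence $(\varsigma'+(d-1)(\varsigma-\wt\varsigma)/\vr)e$. Eliminating $\wt\varsigma$ gives the identity
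\begin{equation}\label{eq:id}
\vr^{d+1}\lambda'\,\DIV\sigma=\big((\vr^{d+1}\lambda'\varsigma)'-\vr^d\,\sigma:\pl_\vr\bar F\big)e .
\end{equation}
Fix $0\le\varphi_0\in C_c^\infty(2,3)$, $\varphi_0\not\equiv0$. Let $\phi_0(\vr)=a\varphi_0(y)$, where $a$ is determined by $\int_0^{4h}(\vr^d\phi_0'+\vr^{d+1}\lambda'\sff)\dd\vr=0$. By \eqref{eq:par1}, $|a|\le Ch^{(\gamma-1)p}=o(k^{2+r})$. Define $\varsigma_0$ and $\varsigma_1$ by
\begin{equation}\label{eq:s}
\vr^{d+1}\lambda'\varsigma_0=\int_0^\vr\big(\xi^d\phi_0'+\xi^{d+1}\lambda'\sff\big)\dd\xi,\qquad
\vr^{d+1}\lambda'\varsigma_1=-\frac{k^{2+r}h^d}{2+r}\int_0^y\xi^dw'v^{2+r}\dd\xi .
\end{equation}
Then $\varsigma_0$ is supported in $\{y_0/2\le y\le4\}$. By \eqref{eq:mom}, $\varsigma_1$ is supported in $\{y_0\le y\le2\}$. We claim that
\begin{equation}\label{eq:sb}
\begin{gathered}
|\varsigma_0|\le C\vr^{(\gamma-1)p-\gamma}=o(1)\vr^{-\gamma-b(2+r)},\qquad|\varsigma_1|\le C\vr^{-\gamma-b(2+r)},\\
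\varsigma_1\ge\vr^{-\gamma-b(2+r)}/C\quad\text{for }3y_0\le y\le4y_0 .
\end{gathered}
\end{equation}
For $y_0\le y\le3$ these bounds follow directly from \eqref{eq:s}. On the two transition intervals of $\varphi$ we integrate from the nearer end of the support of $\varsigma_0$. On the range of integration $\lambda'(\xi)\le C\lambda'(\vr)$, so $|\varsigma_0|\le C\vr\cdot\vr^{(\gamma-1)(p-1)-2}$, as claimed.

\medskip\emph{Step 4: The energy as a function of $\vr$.} We cut off $wE(c/w)-E(c)$ in $c$ without losing the convexity of the total energy. Let $L=\log k$. Let $\vartheta$ be smooth and nondecreasing, with $\vartheta=0$ on $(-\infty,1-\eps]$ and $\vartheta=1$ on $[1-\frac\eps2,\infty)$.

\emph{Case II.} We put
\[
\phi_1=(w^{-1-r}-1)E(c)\,\wt\vartheta,\qquad\wt\vartheta=\vartheta\Big(\frac{\log c}L\Big)\vartheta\Big(2-\frac{\log c}L\Big).
\]
Then $1+c^{-r}\pl^2_{cc}\phi_1=1-\wt\vartheta+\wt\vartheta w^{-1-r}+O(1/L)$, which is comparable to $1$.

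\emph{Case I.} With $\varkappa=1+\eps/(4A)$ we put
\[
\phi_1=-c\,\Theta(\log w,\log c),\qquad\Theta(W,l)=\int_0^W\vartheta\Big(\frac{l-\varkappa\xi}L\Big)\dd\xi .
\]
Here $-C\le W=\log w\le AL+C$. We have
\[
\pl_l\Theta=\frac1\varkappa\Big[\vartheta\Big(\frac lL\Big)-\vartheta\Big(\frac{l-\varkappa W}L\Big)\Big],\qquad\pl_W\Theta=\vartheta\Big(\frac{l-\varkappa W}L\Big).
\]
Thus $|c\,\pl^2_{cc}\phi_1|=|\pl_l\Theta+\pl_l^2\Theta|\le1/\varkappa+O(1/L)$. Moreover, $\pl_W\Theta$ vanishes unless $c\ge(kw)^{1-\eps}/C$. If $c\ge kw/8$, then $l-\varkappa\xi\ge(1-\frac\eps4)L-C$ on the range of integration, so $\Theta=W$.

In both cases let $\phi(\vr,c)=\phi_1+\phi_0(\vr)\eta(c/k)$, where $\eta\in C_c^\infty(\frac1{16},4)$ equals $1$ on $[\frac18,2]$. For a sufficiently large $C_*$, which we now fix, and for small $h$, we have:
\begin{enumerate}[label=(\alph*)]
\item $\phi=wE(c/w)-E(c)+\phi_0$ for $\frac18\le c/(kw)\le2$.
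\item $\phi=0$ if $y\ge3$ or $c\le k^{1-\eps}/C$, and $\pl^2_{cc}\phi=0$ for large $c$. Everywhere, $2/C_*\le1+c^{-r}\pl^2_{cc}\phi\le C_*/2$.
\item $|\pl_\vr\pl_c\phi|\le Cc^{1+r}/\vr$. This derivative vanishes unless $y_0\le y\le3$ and $c\ge\vr^{-(1-\eps)b}/C$.
\end{enumerate}

\medskip\emph{Step 5: The new law.} A law cannot depend on $x$, so we read off the radius from the strain. Let $\Xi$ be smooth on $[0,\infty)$ and constant near $0$, with $0\le\Xi'\le1$ and $\Xi(\xi)=\xi$ for $\xi\ge\delta_1$. With $U=(F^\top F)^{1/2}$ put
\[
\Lambda_1(F)=\Xi\Big(\sqrt{\tfrac d{d-1}}\,\big|U-\tfrac{\tr U}dI\big|\Big),\qquad\Lambda(F)=\frac{\tr U-\Lambda_1(F)}d .
\]
These functions are smooth and frame-indifferent. Since the singular values are Lipschitz in $F$, their gradients are bounded independently of $\delta_1$. Define $\sfR(F)\in[hy_0/4,9h]$ by letting $\lambda(\sfR(F))$ be the truncation of $\Lambda(F)$ to $[\lambda(hy_0/4),\lambda(9h)]$. Put $\sfg=\Lambda_1-\sfR\lambda'(\sfR)$.

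Choose $\delta_1$ small, depending on $h$. Then $\sfR(\bar F)<hy_0/2$ for $y\le y_0/4$, and $\sfR(\bar F)>8h$ for $y\ge9$. In the shell,
\[
\sfR(\bar F)=\vr,\qquad\sfg(\bar F)=0,\qquad\pl_F\Lambda(\bar F)=\frac{I-e\otimes e}{d-1},\qquad\pl_F\Lambda_1(\bar F)=e\otimes e-\frac{I-e\otimes e}{d-1}.
\]
Wherever the truncation is inactive, $|\pl_F\sfR|\le C/\lambda'(\sfR)$, and $|\pl_F\sfg|\le C|\log h|^2$ by \eqref{eq:log}. We set
\begin{align*}
\pi(\vr,c)&=\eta\Big(\frac c{kw}\Big)\Big(\varsigma_0+\Big(\frac c{kwv}\Big)^{2+r}\varsigma_1\Big),\\
\Phi(F,c)&=\Phi^\circ(F,c)+\phi(\sfR(F),c)+\pi(\sfR(F),c)\,\delta_2\sin\big(\sfg(F)/\delta_2\big),\\
M(F,c)&=M^\circ(F,c)\,\mathsf m(\sfR(F)/h,c/k).
\end{align*}
For $y\le y_0/2$ and for $y\ge8$, the function $\phi$ does not depend on $\vr$, while $\pi=0$ and $\mathsf m=1$. So $\Phi$ and $M$ are smooth, and \ref{C3} holds. The changes occur only for $c\ge k^{1-\eps}/C$, where the old law has the form \ref{C4}.

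The function $\pi$ has compact support, on which $c$ is comparable to $\vr^{-b}$. As $\delta_2\to0$, the second $c$-derivative of the last term in $\Phi$ tends to zero uniformly. Its mixed derivative is at most $|\pl_c\pi||\pl_F\sfg|+O(\delta_2)$. We choose $\delta_2$ small, depending on $h$. Then (b) gives \eqref{eq:law} and \ref{C4}, while (c) and \eqref{eq:sb} give
\[
|\pl^2_{Fc}(\Phi-\Phi^\circ)|\le C|\log h|^2\,c^{1+r+\gamma/((1-\eps)b)}\,1_{\{c\ge k^{1-\eps}/C\}} .
\]
By \eqref{eq:par1} the exponent of $c$ is less than $\alpha$. This proves (i) for small $h$.

\medskip\emph{Step 6: The equations.} For $y\le5$, property (a) shows that $\bar\mu=E'(\bar c/w)+\text{const}$, and $M=\bar c^{\,m}$ there. So the diffusion equation holds by \eqref{eq:sep}. It holds for $5\le y\le7$ by \eqref{eq:m}, and for $y\ge7$ by the definition of $c_{\rm a}$. Moreover $\bar\mu(0)=\mu_{\rm a}(0)$, which gives \ref{C2}.

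The additional stress $\sigma=\pl_F(\Phi-\Phi^\circ)(\bar F,\bar c)$ has compact support in the shell. There it equals $\pl_\vr\phi\,\pl_F\sfR+\pi\,\pl_F\sfg$. It is therefore of the form used in \eqref{eq:id}, with
\[
\varsigma=\pi(\vr,\bar c)=\varsigma_0+S^{2+r}\varsigma_1,\qquad
\sigma:\pl_\vr\bar F=(\pl_\vr\phi)(\vr,\bar c)=\phi_0'-\frac{(kSv)^{2+r}}{2+r}\,\pl_\vr w .
\]
For the second relation we have differentiated $\sfR(\bar F)=\vr$ and $\sfg(\bar F)=0$, and then used (a). Now \eqref{eq:id} and \eqref{eq:s} give $\DIV\sigma=\sff e$, so $\sigma$ balances the change of the hyperstress. Hence the mechanical equation holds on $[0,\theta]$ with
\[
f=f^\circ-\DIV\big(\pl_F\Phi^\circ(\bar F,\bar c)-\pl_F\Phi^\circ(\bar F^\circ,\bar c^\circ)\big).
\]
For $t\ge\theta$ we keep $f-f^\circ$ constant in time.

In $B_{\vr_0}$ only $\Phi_\el$ contributes to $f-f^\circ$. This contribution is independent of time, supported in $\overline B_{4h}$ and of size $O(\vr^{\gamma-1})$, so it tends to zero in $L^2$. For $\vr\ge\frac12$ the difference vanishes by \ref{C3}. For $\vr_0\le\vr\le\frac12$, the functions $\bar c$ and $\bar c^\circ$ solve the same equation with the same initial values. So $f-f^\circ$ and its time derivative vanish there at $t=0$, and they are $O(\theta)$ by \eqref{eq:far}. This proves (ii).

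Finally, $\bar\sigma=\sigma+\pl_F\Phi_\el(\bar F)$ in the shell, and $|\sigma|\ge|\varsigma|$. By \eqref{eq:sb},
\[
\|\bar\sigma\|_{L^1(Q_\theta)}\ge\theta\,(hy_0)^{d-\gamma-b(2+r)}/C ,
\]
and (iv) follows from \eqref{eq:large}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:non}]
Starting from the first configuration, we apply Lemma~\ref{lem:infl} repeatedly, with tolerances $\eps_j\le2^{-j}$. The $j$-th configuration has $\theta_j\le2^{-j}$ and $\|\bar\sigma_j\|_{L^1(Q_{\theta_j})}\ge2^j$. Let $\delta^{(j)}$ be the number that Lemma~\ref{lem:stab} provides for it with $J=j$.

On bounded sets of concentrations the laws are eventually constant. They converge to a law $(\Phi,M)$ with $|\pl^2_{Fc}\Phi|\le c^\alpha$ and $\Phi\ge\Phi_\el$. The forces converge in $W^{1,\infty}(0,T;L^2)$ to some $f$. The deformations converge in $W^{2,p}$ to some $\chi_0$ with $\det\nabla\chi_0\ge4^{-d}$. The initial concentrations converge for $x\ne0$ to a function $c_0$ with $1\le c_0\le C_*\vr^{-b}$. Since $b(2+r)<d$, the function $E_0(C_*\vr^{-b})$ is integrable. So \ref{A1}--\ref{A7} and the bounds in the theorem hold.

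The function $c_0$ agrees with $\bar c_j(0)$ outside the ball of radius $\sup_{i>j}\eps_i$. Therefore, once the $j$-th configuration is known, we can impose upper bounds on all $\eps_i$ with $i>j$ so that the limit law and data satisfy the hypotheses of Lemma~\ref{lem:stab} with $\delta^{(j)}$. Each $\eps_i$ is subject to finitely many such bounds, so all of them can be met.

Suppose that $(\chi,c)$ is a dissipative weak solution on $(0,T')$. Its flux lies in $L^s$ for some $s>1$. Hence, for all large $j$, we have $\theta_j\le T'$, and the flux has norm at most $j$ in $L^{1+1/j}(Q_{\theta_j})$. Lemma~\ref{lem:stab} gives
\[
\int_0^{T'}\!\!\int_\Omega|\sigma_\el(\nabla\chi,c)|\dd x\dd t\ge2^j-1\qquad\text{for all large }j .
\]
This contradicts Definition~\ref{def}(ii).
\end{proof}

\appendix
\section{Tools}

The first lemma combines results of \cite{HK,Neff,Pompe} in the uniform version of \cite[Thm.~3.1 and Cor.~3.4]{MR}.

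\begin{Lemma}[Determinant bound and Korn inequality]\label{lem:HK}
Let $p>d$, $q\ge pd/(p-d)$ and $K>0$. There are $R,C>0$ with the following property. If $\chi\in W^{2,p}_\id$ satisfies $\det\nabla\chi>0$ and $\|\chi\|_{W^{2,p}}+\int_\Omega(\det\nabla\chi)^{-q}\dd x\le K$, then $\nabla\chi\in\sfF_R$ on $\overline\Omega$, and
\[
\|v\|_{H^1}\le C\|(\nabla\chi)^\top\nabla v+(\nabla v)^\top\nabla\chi\|_{L^2}\quad\text{for all }v\in H^1(\Omega;\R^d)\text{ with }v|_{\Gamma_D}=0 .
\]
\end{Lemma}

\begin{Lemma}[Functions with small support]\label{lem:P}
Let $2\le\beta<\infty$ with $\frac1\beta>\frac12-\frac1d$. If $z\in H^1(\Omega)$ vanishes outside a set $A$ with $|A|\le|\Omega|/2$, then
\[
\|z\|_{L^\beta}\le C|A|^{\frac1\beta+\frac1d-\frac12}\|\nabla z\|_{L^2}.
\]
\end{Lemma}

\begin{proof}
Define $a\in[1,2)$ by $\frac1a=\frac1\beta+\frac1d$. Since $z$ vanishes on at least half of $\Omega$, the Sobolev--Poincar\'e inequality gives $\|z\|_{L^\beta}\le C\|\nabla z\|_{L^a}$. H\"older's inequality on $A$ finishes the proof.
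\end{proof}

\end{document}
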